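\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\SIGMA}{\boldsymbol{\Sigma}}
\newcommand{\PI}{\boldsymbol{\Pi}}
\newcommand{\DELTA}{\boldsymbol{\Delta}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
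\newcommand{\bw}{\mathbf{w}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\iicl}{\mathfrak{i}_{\mathrm{cl}}}
\newcommand{\iiB}{\mathfrak{i}_{B}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\till}{{\upharpoonright}}

\begin{document}

\title[Coanalytic maximal independent families]{Coanalytic Maximal Independent Families and the Uniformity of Category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E17, 03E35}

\begin{abstract}
We construct a model of $\non(\M)=\non(\N)=\aleph_2$ in which (a) there is a $\PI^1_1$ maximal independent family (m.i.f.), (b) some m.i.f.\ is a union of $\aleph_1$ compact sets, and (c) every analytic hypergraph on $2^\omega$ has a $\DELTA^1_2$ maximal independent set. This answers the questions of Brendle, Fischer and Khomskii concerning $\non(\M)$. We also prove in ZFC that $\min\{\dd,\rr\}$ is a lower bound for the Borel independence number.
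\end{abstract}

\maketitle

\section{Introduction}

Maximal objects obtained from Zorn's lemma often have simple definitions in $L$. Whether such a definition still yields a maximal object after forcing is a more delicate matter, especially when the extension has no witness of size $\aleph_1$.

This paper treats that situation for maximal independent families. The main result, Theorem \ref{main}, is that a $\PI^1_1$ m.i.f.\ can exist while $\non(\M)=\non(\N)=\aleph_2$. Corollary \ref{icl} gives the consistency of $\iicl<\non(\M)$, and Theorem \ref{lower} gives $\min\{\dd,\rr\}\le\iiB$ in ZFC. Here $\iicl$ and $\iiB$ are the least numbers of closed sets and of Borel sets, respectively, whose union is a m.i.f.

\begin{definition}
A family $\I\subseteq[\omega]^\omega$ is \emph{independent} if every Boolean combination $\bigcap\mathcal A\setminus\bigcup\mathcal B$, with $\mathcal A,\mathcal B\subseteq\I$ finite and disjoint, is infinite. A \emph{m.i.f.}\ is an independent family that is maximal under inclusion.
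\end{definition}

\begin{definition}
A \emph{hypergraph} on $2^\omega$ is a set $E$ of nonempty finite subsets of $2^\omega$. It is \emph{analytic} if for each $k$ the set of $k$-tuples whose range belongs to $E$ is analytic. A set is \emph{$E$-independent} if it contains no member of $E$.
\end{definition}

The m.i.f.'s are the maximal independent sets of the Borel hypergraph consisting of the finite subsets of $\mathcal P(\omega)$ that are not independent families. Miller \cite{Miller} showed that no m.i.f.\ is analytic, and that $L$ has a $\PI^1_1$ m.i.f. Brendle, Fischer and Khomskii \cite{BFK} obtained a $\PI^1_1$ m.i.f.\ in the Sacks model, using the following reduction.

\begin{theorem}[{\cite[Theorem 2.1]{BFK}}]\label{reduction}
The existence of a $\SIGMA^1_2$ m.i.f.\ implies the existence of a $\PI^1_1$ m.i.f.
\end{theorem}

For higher levels of the projective hierarchy see \cite{FKLM}. The Sacks-indestructible family of \cite{BFK} has size $\aleph_1$, whereas $\dd$, $\rr$ and $\non(\M)$ are all lower bounds for the least size $\ii$ of a m.i.f.\ (see \cite{Blass,BHH}). For each of these three cardinals, \cite[Section 5]{BFK} asks whether it can exceed $\aleph_1$ in the presence of a $\PI^1_1$ m.i.f., and whether it can exceed $\iicl$ or $\iiB$. The closest later results are the following.
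\begin{enumerate}
\item Schilhan \cite{Schilhan} proved that every analytic hypergraph has a $\DELTA^1_2$ maximal independent set after iterating Sacks or splitting forcing over $L$. This settles the questions about $\rr$. He also proved $\dd\le\iicl$.
\item Switzer \cite{Switzer} obtained a $\PI^1_1$ m.i.f.\ of size $\aleph_1$ together with $\non(\N)=\aleph_2$. In such a model $\non(\M)=\aleph_1$.
\end{enumerate}
We settle the questions about $\non(\M)$, and we do so for all analytic hypergraphs. Combined with the known lower bounds, this determines which cardinals in Cicho\'n's diagram are provably at most $\iicl$. The consistency of $\iiB<\dd$ is not decided here.

\bigskip
The general plan is Schilhan's. We build compact independent sets in $L$, one for each continuous reading of a name, and use finitely many continuous maps to witness that the name cannot be added to the family. His key lemma concerns conditions whose branches are mutually Cohen generic. Our forcing is a $\liminf$ tree forcing, related to $\mathbf{PT}_{f,g}$ of \cite{BJ}, and we replace Cohen genericity by two tools. The first is a partition theorem in the style of \cite{DLT,SZ}, proved by the halving method of creature forcing \cite{RS,FGKS}. The second is an ordinal rank on finite sets of branches, modelled on the path ordering of \cite{Dershowitz}.

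\section{Partitions of products of subspaces}

Vector spaces are over $\mathbb F_2$, and $A^\times=A\setminus\{0\}$. For all positive $k,r,e$ there is $R(k,r,e)>e$ with the following property: if $A_1,\dots,A_l$, $l\le k$, have dimension at least $R(k,r,e)$, then every $r$-colouring of $\prod_iA_i^\times$ is constant on $\prod_iB_i^\times$ for some $e$-dimensional subspaces $B_i\le A_i$. For $k=1$ this is a case of the vector space Ramsey theorem \cite{GLR}. For the induction step, cut $A_1$ down to dimension $R(1,r,e)$ and colour each point of the remaining product by the colouring it induces on $A_1^\times$.

Define by recursion on $m$:
\begin{gather*}
P_m=2^{d_0+\dots+d_{m-1}},\qquad Q_m=P_m^{\,m},\qquad N_m=2^{2^{Q_m}}+P_m^{\,mQ_m},\\
e_{m,0}=1,\qquad e_{m,j+1}=R(N_m,N_m^{N_m},e_{m,j}),\qquad d_m=e_{m,2^{mN_m}},
\end{gather*}
and put $V_m=\mathbb F_2^{d_m}$. The numbers $N_m$ are increasing.

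\begin{definition}
A \emph{box} at level $m$ is a product $b$ of at least one and at most $N_m$ sets $A^\times$, where each $A$ is a nonzero subspace of $V_m$. A \emph{subbox} is obtained by passing to nonzero subspaces. The \emph{height} $h(b)$ is the largest $j$ such that all factors have dimension at least $e_{m,j}$. The \emph{norm} of $b$ is
$$\|b\|=N_m^{-1}\log_2\max\{1,h(b)\}.$$
We write $h(A)$ and $\|A\|$ for the height and norm of $A^\times$.
\end{definition}

Thus $\|V_m\|=m$, and lowering a height by one lowers the norm by at most one. By the choice of $e_{m,j}$:
\begin{equation}\label{big}
\parbox{0.83\textwidth}{if $h(b)\ge1$, every colouring of $b$ with at most $N_m^{N_m}$ colours is constant on a subbox of height at least $h(b)-1$.}
\end{equation}

The aim of this section is the following partition theorem.

\begin{theorem}\label{ramsey}
Let $n,M\in\omega$. For $m\ge n$ let $\Omega_m$ be a box at level $m$, where $\|\Omega_m\|\ge M+3$, $\|\Omega_m\|\to\infty$ and $|\Omega_n\times\dots\times\Omega_{m-1}|\le N_m$. Let $H_1,\dots,H_r\subseteq(\prod_m\Omega_m)\times\omega^\omega$ be Borel, with $2^r\le N_n$. Then there are subboxes $b_m\subseteq\Omega_m$ with $\|b_m\|\ge M$ and $\|b_m\|\to\infty$, and there is $g\in\omega^\omega$, such that for each $i$ one of the following holds:
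\begin{enumerate}
\item no $\sigma\in\prod_mb_m$ has a $y$ with $(\sigma,y)\in H_i$;
\item every $\sigma\in\prod_mb_m$ has a $y\le g$ with $(\sigma,y)\in H_i$.
\end{enumerate}
\end{theorem}

The proof uses an auxiliary forcing $\IQ$. A \emph{creature} at level $m$ is a pair $(b,c)$, where $b$ is a subbox of $\Omega_m$ and $c\ge0$ is rational with $h(b)-c\ge1$. Its norm is $N_m^{-1}\log_2(h(b)-c)$. A condition $p$ consists of a stem in $\Omega_n\times\dots\times\Omega_{l-1}$, for some level $l\ge n$, and creatures $(b^p_m,c^p_m)$ for $m\ge l$ whose norms $\nu(p,m)$ tend to infinity.

Let $\pos(p,l')$ be the set of extensions of the stem by elements of $b^p_l,\dots,b^p_{l'-1}$. Put $q\le p$ if the stem of $q$ lies in some $\pos(p,l')$, and $b^q_m\subseteq b^p_m$ and $c^q_m\ge c^p_m$ for $m\ge l'$. For $v\in\pos(p,l')$, the condition $p\wedge v$ has stem $v$ and the creatures of $p$ from level $l'$ on. Say that $p$ \emph{secures} an open dense set $D$ if, for some $l'$, all $p\wedge v$ with $v\in\pos(p,l')$ belong to $D$. Every extension of such a $p$ also secures $D$.

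We use two operations on conditions.

\medskip\noindent\emph{Thinning.} Suppose $\nu(p,m)\ge1$ for $l\le m<l'$, and $\chi$ colours $\pos(p,l')$ with at most $N_l$ colours. We can shrink the boxes at these levels, lowering each height and each norm by at most one, so that $\chi(v)$ depends only on the part of $v$ below $l$. To do so, work downwards from $l'-1$. At level $m$, colour each element of $b^p_m$ by the colouring it induces on $\pos(p,m)$, and apply \eqref{big}.

\medskip\noindent\emph{Halving.} If $(b,c)$ has norm at least $1$, replacing $c$ by $c'=(c+h(b))/2$ lowers its norm by $1/N_m$. If $b'\subseteq b$ and $h(b')\ge c'+1$, then $(b',c)$ is a creature whose norm is at least that of $(b,c)$ minus $1/N_m$.

\begin{lemma}\label{secure}
Let $D\subseteq\IQ$ be open dense and $a\in\omega$. Suppose $l$ is at least the level of the stem of $p$, and $\nu(p,m)\ge a+2$ for $m\ge l$. Then some $q\le p$ secures $D$, agrees with $p$ below $l$, and satisfies $\nu(q,m)\ge a$ for $m\ge l$.
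\end{lemma}

\begin{proof}
We build $p=p_0\ge p_1\ge\cdots$ and $l=l_0<l_1<\cdots$ with $\nu(p_j,m)\ge a+2+j$ for $m\ge l_j$. At stage $j$, list $\pos(p_j,l_j)$ as $v_1,\dots,v_k$, so that $k\le N_{l_j}$. Define $p_j=p^0\ge\dots\ge p^k=p_{j+1}$, all agreeing below $l_j$, subject to
\begin{equation}\label{budget}
\nu(p^i,m)\ge a+2+j-i/N_{l_j}\qquad(m\ge l_j).
\end{equation}
If $p^i$ can be chosen so that $p^i\wedge v_i$ secures $D$, choose it so. Otherwise obtain $p^i$ by halving all creatures of $p^{i-1}$ from level $l_j$ on. Finally choose $l_{j+1}$ large enough. The $p_j$ converge to a common extension $p_\omega$ with $\nu(p_\omega,m)\ge a+1+j$ for $l_j\le m<l_{j+1}$.

Call $v$ \emph{safe} if $p_\omega\wedge v$ secures $D$. We claim that every $r\le p_\omega$ has an extension with a safe stem. We may assume that $r\in D$ and that its stem has level $l_j$ for some $j$, so the stem is one of the $v_i$ of stage $j$. It suffices to show that we did not halve at $v_i$.

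Suppose we did. Choose $l'\ge l_j$ with $\nu(r,m)\ge a+2+j$ for $m\ge l'$. Let $p'$ agree with $p^{i-1}$ below $l_j$, have the creatures $(b^r_m,c^{p^{i-1}}_m)$ for $l_j\le m<l'$, and have the creatures of $r$ from $l'$ on. Then $p'\le p^{i-1}$, and $p'$ satisfies \eqref{budget} by the remark on halving. Moreover $p'\wedge v=r\wedge v\in D$ for all $v\in\pos(r,l')$. So $p'\wedge v_i$ secures $D$, and we would not have halved. This proves the claim.

For each $l'>l$, colour $v\in\pos(p_\omega,l')$ according to whether it has a safe initial segment, and thin $p_\omega$ on $[l,l')$. If for some $l'$ all remaining $v$ have a safe initial segment, the thinned condition is the required $q$. Otherwise, for every $l'$ there are $w\in\pos(p_\omega,l)$ and subboxes on $[l,l')$, with heights lowered by at most one, such that no extension of $w$ through them has a safe initial segment. K\"onig's lemma gives one $w$ and such subboxes at all levels $m\ge l$. They define a condition below $p_\omega$ that contradicts the claim.
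\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Let $\dot\sigma$ name the union of the generic stems. Start with the empty stem and the creatures $(\Omega_m,0)$. Use Lemma \ref{secure} to secure the set of conditions deciding all $r$ statements $\exists y\,((\dot\sigma,y)\in H_i)$. Then thin with respect to the at most $2^r$ patterns of truth values. We obtain $p_0$, with empty stem and all norms at least $M$, which decides all these statements. For each $i$ decided positively, fix a name $\dot y_i$ for a witness.

Let $\mathfrak M$ be a countable elementary submodel of a large $H(\theta)$ containing these objects, and list its open dense subsets of $\IQ$ as $D_0,D_1,\dots$. Given $p_j\in\mathfrak M$, choose $l_j$ above all earlier choices, with $\nu(p_j,m)\ge M+j+2$ for $m\ge l_j$. By Lemma \ref{secure} there is $p_{j+1}\le p_j$ in $\mathfrak M$ that secures $D_j$, agrees with $p_j$ below $l_j$, and has norms at least $M+j$ from $l_j$ on. Let $b_m$ be the eventual value of $b^{p_j}_m$. These boxes have the required norms.

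For $\sigma\in\prod_mb_m$, the conditions $p_j\wedge v$, with $v$ an initial segment of $\sigma$, generate an $\mathfrak M$-generic filter $G_\sigma$ that interprets $\dot\sigma$ as $\sigma$. If $i$ was decided negatively, $\PI^1_1$ absoluteness gives (1). Otherwise $(\sigma,\dot y_i[G_\sigma])\in H_i$. For each $k$, some $p_j$ secures the set of conditions deciding $\dot y_i(k)$. Hence $\dot y_i[G_\sigma](k)$ takes only finitely many values as $\sigma$ varies. This gives $g$.
\end{proof}

\section{Compact independent sets}

Fix an analytic hypergraph $E$ on $2^\omega$. Fix closed sets $W_k\subseteq(2^\omega)^k\times\omega^\omega$ projecting onto the sets of $k$-tuples whose range is in $E$. Call $y$ a \emph{witness for} $X\subseteq2^\omega$ if $(\bar z,y)\in W_k$ for some $k$ and some $\bar z\in X^k$. So $X$ is $E$-independent iff it has no witness.

The following spaces will represent conditions in the iteration.

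\begin{definition}
A \emph{frame} is a compact space
$$\Pi=\prod_{m\in\omega}(U_m^\times)^{\Gamma_m},$$
where the $U_m\le V_m$ are nonzero subspaces with $\|U_m\|\to\infty$, the sets $\Gamma_m$ increase to a countable ordinal $\alpha>0$, and $|\Gamma_m|\le m$. The entries of $x\in\Pi$ are written $x(\gamma,m)$, for $\gamma\in\Gamma_m$.
\end{definition}

The restriction $x|n$ of $x$ to the levels $m<n$ is an \emph{$n$-node}. There are at most $Q_n$ of these. The entries with first index $\gamma$ form \emph{row} $\gamma$, and $x_{<\gamma}$, $x_{\le\gamma}$ denote restrictions to the indicated rows. For distinct points, or distinct $n$-nodes, $\Delta(x,x')$ is the first row in which they differ.

\begin{definition}
A \emph{prism} $\bA$ consists of a nonempty set $\bt$ of $n$-nodes, its \emph{base}, and nonzero subspaces $A(\gamma,s)\le U_m$ for all $m\ge n$, $\gamma\in\Gamma_m$ and $m$-nodes $s$. We require that $A(\gamma,s)$ depend only on $\gamma$, $m$ and $s_{\le\gamma}$, and that the least norm occurring at level $m$ tend to infinity. Its \emph{body} is the compact set
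$$[\bA]=\{x\in\Pi: x|n\in\bt\text{ and }x(\gamma,m)\in A(\gamma,x|m)\text{ for all }m\ge n,\ \gamma\in\Gamma_m\}.$$
The prism is \emph{pointed} if $|\bt|=1$. It is a \emph{block} if $A(\gamma,s)$ depends only on $\gamma$, $m$ and $(s|n)_{\le\gamma}$.
\end{definition}

Each step of the construction in $L$ will be an application of the next theorem.

\begin{theorem}\label{step}
Let $J\subseteq2^\omega$ be $\sigma$-compact and $E$-independent, let $\Pi$ be a frame, and let $f:\Pi\to2^\omega$ be continuous. There are a compact $K\subseteq2^\omega$, a pointed prism $\bA$ and $g\in\omega^\omega$ such that:
\begin{enumerate}
\item $J\cup K$ is $E$-independent;
\item for each $x\in[\bA]$, either $f(x)\in K$ or $J\cup K\cup\{f(x)\}$ has a witness $y\le g$.
\end{enumerate}
\end{theorem}

Fix $J$, $\Pi$ and $f$. A finite $Y\subseteq\Pi$ is an \emph{edge} if $J\cup f[Y]$ has a witness. Edges are nonempty, because $J$ is independent.

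A \emph{section} of a block $\bB$ with base $\bt$ is a set $\{x^t:t\in\bt\}\subseteq[\bB]$ such that $x^t$ extends $t$ and $\Delta(x^t,x^{t'})=\Delta(t,t')$ for $t\ne t'$. The block is \emph{solid} if there is $g\in\omega^\omega$ such that $J\cup f[\sigma]$ has a witness $y\le g$ for every section $\sigma$. For nonempty $\bs\subseteq\bt$, let $\bB\till\bs$ be the block with the same subspaces and base $\bs$.

\begin{lemma}\label{homog}
Let $\bB$ be a block whose base $\bt$ consists of $n$-nodes, where $\Gamma_n\ne\varnothing$. Suppose all its norms are at least $M+3$. By shrinking subspaces we can obtain a block $\bB'$ with base $\bt$ and norms at least $M$ such that, for each nonempty $\bs\subseteq\bt$, either $\bB'\till\bs$ is solid or none of its sections is an edge.
\end{lemma}

\begin{proof}
We have $\gamma<\Delta(t,t')$ iff $t_{\le\gamma}=t'_{\le\gamma}$. So a section is given by choosing, for each $m\ge n$ and each pair $(\gamma,t_{\le\gamma})$ with $\gamma\in\Gamma_m$ and $t\in\bt$, a nonzero vector in the subspace that $\bB$ assigns to this pair at level $m$. This identifies the space of sections with a product $\prod_{m\ge n}\Omega_m$. Here $\Omega_m$ has at most $mQ_m\le N_m$ factors, and
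$$|\Omega_n\times\dots\times\Omega_{m-1}|\le P_m^{\,mQ_m}\le N_m.$$
Passing to subboxes whose norms tend to infinity gives another block with base $\bt$. Also, every section of the restriction of a block to $\bs$ extends to a section of the whole block.

Let $H_{\bs}$ consist of the pairs $(\{x^t:t\in\bt\},y)$ such that $y$ is a witness for $J\cup\{f(x^t):t\in\bs\}$. This set is $F_\sigma$, since $J$ is $\sigma$-compact. There are at most $2^{Q_n}$ sets $\bs$, so Theorem \ref{ramsey} applies.
\end{proof}

We now define the rank. Let $\varphi_\gamma$ be the Veblen functions: $\varphi_0(\xi)=\omega^\xi$, and for $\gamma>0$, $\varphi_\gamma$ enumerates the common fixed points of the $\varphi_\eta$ with $\eta<\gamma$. Let $\#$ denote the natural sum of ordinals.

\begin{definition}
Let $Y$ be a nonempty finite set of points, or of $n$-nodes. If $|Y|=1$, put $\rk(Y)=1$. Otherwise let $\Delta(Y)$ be the first row on which the members of $Y$ do not all agree. Agreement on this row partitions $Y$ into \emph{classes} $Y_1,\dots,Y_r$. Put
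$$\rk(Y)=\varphi_{\Delta(Y)}\bigl(\rk(Y_1)\,\#\cdots\#\,\rk(Y_r)\bigr).$$
The rank of a block is the rank of its base.
\end{definition}

Bijections preserving $\Delta$ preserve rank. We also use three facts.
\begin{itemize}
\item[(R1)] Every rank is a power of $\omega$, so it exceeds any finite natural sum of smaller ordinals.
\item[(R2)] Each class of $Y$ has smaller rank than $Y$. By induction, $\varnothing\ne Y'\subseteq Y$ implies $\rk(Y')\le\rk(Y)$.
\item[(R3)] If $\Delta(Y')<\Delta(Y)$ and all classes of $Y'$ have rank below $\rk(Y)$, then $\rk(Y')<\rk(Y)$. This follows from (R1), since $\rk(Y)$ is a fixed point of $\varphi_{\Delta(Y')}$.
\end{itemize}

\begin{lemma}\label{free}
For every block $\bB$ there is a prism $\bA$ with the same base such that $[\bA]\subseteq[\bB]$ and every edge contained in $[\bA]$ has the rank of some solid block.
\end{lemma}

\begin{proof}
Let $\bB_0=\bB$. Suppose $\bB_j$ has a base of $n_j$-nodes. Choose $n_{j+1}>n_j$ with $\Gamma_{n_{j+1}}\ne\varnothing$, such that all norms of $\bB_j$ from this level on are at least $j+3$. Regard $\bB_j$ as a block with base $\{x|n_{j+1}:x\in[\bB_j]\}$, which does not change its body. Apply Lemma \ref{homog} with $M=j$ to get $\bB_{j+1}$.

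Let $\bA$ have the base of $\bB$, and the subspaces of $\bB_j$ at the levels in $[n_j,n_{j+1})$. Then $\bA$ is a prism, and $[\bA]\subseteq[\bB_j]$ for all $j$ by induction.

Let $Y\subseteq[\bA]$ be an edge. For large $j\ge1$, the map $x\mapsto x|n_j$ is injective on $Y$ and preserves $\Delta$. If $\bs$ is its range, then $Y$ is a section of $\bB_j\till\bs$. This block is therefore solid, and its rank is $\rk(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Suppose first that there is no solid block. Apply Lemma \ref{free} to the block whose base is the empty node and whose subspaces are the $U_m$. This gives a pointed prism $\bA$ whose body contains no edge, and we take $K=f[[\bA]]$.

Otherwise let $\bB$ be a solid block of least rank, with bound $g$ and with base $\bt=\{t_1,\dots,t_k\}$ consisting of $n$-nodes. Let $\bA^*$ be given by Lemma \ref{free}, with subspaces $A(\gamma,s)$. Every edge in $[\bA^*]$ has rank at least $\rk(\bt)$. Let $\bA$ be the pointed prism with the same subspaces and base $\{t_1\}$.

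For $x\in[\bA]$ and $2\le i\le k$, define a point $\pi_i(x)$ extending $t_i$ as follows. Its rows below $\Delta(t_1,t_i)$ are those of $x$. In each other row $\gamma$, its entry at level $m\ge n$ is the lexicographically least nonzero vector of $A(\gamma,\pi_i(x)|m)$. Since $A(\gamma,s)$ depends only on the rows up to $\gamma$, we have $\pi_i(x)\in[\bA^*]$. The map $\pi_i$ is continuous, and $\pi_i(x)$ depends only on $x_{<\Delta(t_1,t_i)}$.

The set $\{x,\pi_2(x),\dots,\pi_k(x)\}$ is a section of $\bB$. To check this, let $i,j\ge2$ be distinct and $\delta=\Delta(t_i,t_j)$. If $\delta\le\Delta(t_1,t_i),\Delta(t_1,t_j)$, then both $\pi_i(x)$ and $\pi_j(x)$ agree with $x$ below row $\delta$. If not, then $\Delta(t_1,t_i)=\Delta(t_1,t_j)<\delta$, and the two recursions coincide below row $\delta$.

Put $X=\bigcup_{i\ge2}\pi_i[[\bA]]$ and $K=f[X]$. Then $K$ is compact, and (2) holds because $\bB$ is solid. For (1), it suffices to prove that every nonempty finite $Y\subseteq X$ has rank below $\rk(\bt)$, since then $X$ contains no edge.

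Starting from $\bt$, pass repeatedly to the class containing $t_1$. This gives a finite chain of sets ending in $\{t_1\}$. For $\bu$ in this chain let
$$X(\bu)=\{\pi_i(x):x\in[\bA],\ t_i\in\bu\setminus\{t_1\}\}.$$

\medskip\noindent\emph{Claim.} Every nonempty finite $Y\subseteq X(\bu)$ satisfies $\rk(Y)<\rk(\bu)$.

\medskip
We use induction on $|\bu|$ and, for fixed $\bu$, on $|Y|$. The case $\bu=\{t_1\}$ is vacuous, and the case $|Y|=1$ follows from (R2). So let $|\bu|,|Y|\ge2$ and $\delta=\Delta(\bu)$. If $\Delta(Y)<\delta$, apply the inner induction hypothesis to the classes of $Y$ and use (R3).

Suppose $\Delta(Y)\ge\delta$. Let the classes of $\bu$ be $\bu',\bw_1,\dots,\bw_p$, with $t_1\in\bu'$. Partition $Y$ into $Y',Y_1,\dots,Y_p$ according to the class containing the $n$-node of each point. Some of these pieces may be empty.

Each member $\pi_i(x)$ of $Y$ agrees with $x$ below row $\delta$, so all the points $x$ involved have the same $x_{<\delta}$. For $t_i\in\bw_a$, the point $\pi_i(x)$ depends only on $x_{<\delta}$. Hence $Y_a\subseteq\{\pi_i(x):t_i\in\bw_a\}$ for a single $x$. So a nonempty $Y_a$ is constant on row $\delta$, and $\rk(Y_a)\le\rk(\bw_a)$. Also $Y'\subseteq X(\bu')$, so every nonempty subset of $Y'$ has rank below $\rk(\bu')$.

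If $Y$ equals one of the pieces, (R2) gives $\rk(Y)<\rk(\bu)$. Otherwise $\Delta(Y)=\delta$, and the classes of $Y$ are the nonempty $Y_a$ together with some subsets of $Y'$. By (R1), the natural sum of their ranks is strictly less than
$$\rk(\bu')\,\#\,\rk(\bw_1)\,\#\cdots\#\,\rk(\bw_p).$$
As $\varphi_\delta$ is strictly increasing, $\rk(Y)<\rk(\bu)$. This proves the claim, and the case $\bu=\bt$ completes the proof.
\end{proof}

\section{$\PI^1_1$ m.i.f.\ with $\non(\M)=\aleph_2$}

We can now prove the main result. The forcing $\IT$ is defined right after the statement.

\begin{theorem}\label{main}
Let $G$ be generic over $L$ for the countable support iteration of $\IT$ of length $\omega_2$. The following hold in $L[G]$.
\begin{enumerate}
\item[(a)] $\non(\M)=\non(\N)=2^{\aleph_0}=\aleph_2$.
\item[(b)] Every analytic hypergraph on $2^\omega$ has a $\DELTA^1_2$ maximal independent set which is a union of $\aleph_1$ compact sets.
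\item[(c)] There is a $\PI^1_1$ m.i.f.
\end{enumerate}
\end{theorem}

\begin{definition}
A condition in $\IT$ is a nonempty tree $T\subseteq\bigcup_m\prod_{i<m}V_i^\times$ such that:
\begin{enumerate}
\item for $t\in T$ of length $m$, the set $\{v:t^\frown v\in T\}$ equals $(A^T_t)^\times$ for a nonzero subspace $A^T_t\le V_m$;
\item $\min\{\|A^T_t\|:t\in T,\ |t|=m\}\to\infty$.
\end{enumerate}
The order is inclusion. Put $S\le_nT$ if $S\subseteq T$ and each $t\in S$ satisfies either $A^S_t=A^T_t$, or both $|t|\ge n$ and $\|A^S_t\|\ge n$.
\end{definition}

The relations $\le_n$ are transitive. If $T_{n+1}\le_nT_n$ for all $n$, then $\bigcap_nT_n$ is a condition that is $\le_nT_n$ for each $n$. As usual, $T_t$ is the set of nodes of $T$ comparable with $t$.

\begin{lemma}\label{one}
Let $T\in\IT$, let $n\in\omega$, and let $\tau$ name an element of the ground model. There are $S\le_nT$ and $l$ such that $S_t$ decides $\tau$ for every $t\in S$ of length $l$.
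\end{lemma}

\begin{proof}
Choose $l_0\ge n$ with $\|A^T_t\|\ge n+1$ whenever $|t|\ge l_0$. Call such a $t$ \emph{good} if some condition $S\subseteq T_t$ has norms at least $n$ at all nodes extending $t$, and has a level on which every $S_u$ decides $\tau$.

By \eqref{big}, $A^T_t$ has a subspace of norm at least $\|A^T_t\|-1$ whose nonzero vectors give only good successors or only bad successors. In the first case $t$ is good, as we can take the union of the witnesses. Hence, if some $t$ is bad, there is a condition below $T_t$ in which all nodes extending $t$ are bad. Extend it to a condition $S$ deciding $\tau$. Then $S_u$ shows that every sufficiently long $u\in S$ is good, a contradiction. So all nodes of length $l_0$ are good, and the union of their witnesses is as required.
\end{proof}

Thus $\IT$ satisfies Axiom A. Let $\IP_\lambda$, $\lambda\le\omega_2$, be its countable support iteration over $L$, with generic branches $\dot x_\gamma$. For finite $F$, write $q\le_{F,n}p$ if $q\le p$ and $q\till\gamma\Vdash q(\gamma)\le_np(\gamma)$ for all $\gamma\in F$. We use the following standard facts \cite{Baumgartner,BJ}.
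\begin{itemize}
\item Suppose $p_{j+1}\le_{F_j,j}p_j$, where the finite sets $F_j$ increase and cover the supports of all the $p_j$. Then some $q$, with support contained in $\bigcup_jF_j$, satisfies $q\le_{F_j,j}p_j$ for all $j$.
\item $\IP_{\omega_2}$ preserves cardinals and forces $2^{\aleph_0}\le\aleph_2$. Every set of at most $\aleph_1$ reals of the final model is contained in an intermediate model.
\end{itemize}

\begin{lemma}\label{read}
Let $p\in\IP_\lambda$, let $F\subseteq\lambda$ be finite, let $n\in\omega$, and let $\tau$ name an element of the ground model. There are $q\le_{F,n}p$, $l\in\omega$ and a function $\psi$ such that $q\Vdash\tau=\psi(\langle\dot x_\beta\till l:\beta\in F\rangle)$.
\end{lemma}

\begin{proof}
We use induction on $|F|$, for all $\lambda$ at once. If $F=\varnothing$, extend $p$ to decide $\tau$. Otherwise let $\beta=\max F$. Take a $\IP_{\beta+1}$-name $\dot r$ which $p\till(\beta+1)$ forces to be a ground model condition below $p$ that decides $\tau$ and whose restriction to $\beta+1$ is in the generic filter.

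Apply Lemma \ref{one} in the extension by $\IP_\beta$. We get names for a tree $\dot S\le_np(\beta)$ and for a finite function $\dot e$ that computes $\dot r$ from a node of $\dot S$ of a fixed length. The value of $\dot e$ lies in the ground model. So by induction some $q\till\beta\le_{F\cap\beta,n}p\till\beta$ forces that $\dot e$ is a given function of finitely many entries of the $\dot x_\gamma$, $\gamma\in F\cap\beta$. Put $q(\beta)=\dot S$.

Now $q\till(\beta+1)$ forces that $\dot r$ is a given function of finitely many entries of the $\dot x_\gamma$, $\gamma\in F$. In particular $\dot r$ has finitely many possible values. For $\gamma>\beta$, let $q(\gamma)$ name $r(\gamma)$, where $r$ is the value of $\dot r$. Then $q$ has countable support, $q\le_{F,n}p$, and $q$ forces $\dot r$ into the generic filter. So the same entries determine $\tau$.
\end{proof}

\begin{lemma}\label{represent}
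Work in $L$. Let $p\in\IP_{\omega_2}$, and let $\dot z$ name an element of $2^\omega$. There are a frame $\Pi$ and a continuous $f:\Pi\to2^\omega$ such that, for every pointed prism $\bA$ in $\Pi$, some extension of $p$ forces $\dot z\in f[[\bA]]$.
\end{lemma}

\begin{proof}
Build a fusion sequence $p_{j+1}\le_{F_j,j}p_j$ with $p_0=p$ and $0\in F_0$. Using Lemma \ref{read} finitely often at stage $j$, arrange the following.
\begin{enumerate}
\item[(i)] $p_{j+1}$ forces that $\dot z(j)$ is a given function of finitely many entries of the $\dot x_\beta$, $\beta\in F_j$.
\item[(ii)] For $\gamma\in F_j$, the condition $p_{j+1}\till\gamma$ forces that finitely many entries of the $\dot x_\beta$, $\beta\in F_j\cap\gamma$, determine in a given way both the set of nodes of $p_j(\gamma)$ of length at most $j$, and the least level from which all norms of $p_j(\gamma)$ are at least $j$.
\end{enumerate}
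The levels in (ii) have finitely many possible values. Bound them by numbers $l_j\ge\max\{j,|F_j|\}$, strictly increasing in $j$. Let $q$ be the fusion and $C=\bigcup_jF_j$. For $\gamma\in F_j$, the condition $q\till\gamma$ forces that $q(\gamma)$ has the same nodes of length at most $j$ as $p_j(\gamma)$, and has norms at least $j$ from level $l_j$ on.

For $l_j\le m<l_{j+1}$, put $\Gamma_m=F_j$, and let $U_m\le V_m$ be a nonzero subspace of least dimension with $\|U_m\|\ge j$. For $m<l_0$, put $\Gamma_m=\varnothing$ and $U_m=V_m$. After identifying $C$ with its order type, these data define a frame $\Pi$. For each $A\le V_m$ with $\dim A\ge\dim U_m$, fix a linear injection $\iota_A:U_m\to A$.

Define $q^*\le q$ by pruning each $q(\gamma)$, $\gamma\in C$, as follows. At a node of length $m$ with successor space $A$, keep $\iota_A[U_m^\times]$ if $\gamma\in\Gamma_m$, and keep only the least nonzero vector of $A$ otherwise. Below $q^*$, define a name $\dot u$ for a point of $\Pi$ by
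$$\dot u(\gamma,m)=\iota_A^{-1}(\dot x_\gamma(m)),\qquad\text{where }A=A^{q(\gamma)}_{\dot x_\gamma\till m}.$$
The sequence $\dot x_\gamma\till m$ is determined by the first $m$ levels of row $\gamma$ of $\dot u$ and the nodes of $q(\gamma)$ of length at most $m$. By (ii) and induction on $\gamma\in C$, it is therefore forced to be a given function of finitely many entries of $\dot u$. By (i), the same is true of each $\dot z(j)$. So $q^*\Vdash\dot z=f(\dot u)$ for a continuous $f$.

Finally, let $\bA$ be a pointed prism. For $\gamma\in C$, let $q'(\gamma)$ name the subtree of $q^*(\gamma)$ consisting of the nodes whose $\iota$-coordinates obey the base and the subspaces of $\bA$ in row $\gamma$. This is a $\IP_\gamma$-name, because those subspaces depend only on $\dot u_{<\gamma}$ and on the earlier entries of row $\gamma$. It names a condition, because the maps $\iota_A$ preserve dimension and $\gamma\in\Gamma_m$ for almost all $m$. Then $q'\le q^*$ forces $\dot u\in[\bA]$.
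\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $T\in\IT$, and let $y\in\prod_mV_m$ lie in the ground model. At all sufficiently high levels $m$, intersect the spaces $A^T_t$ with $y(m)^\perp$. Each dimension, and hence each height, falls by at most one, so the result is a condition. Thus the generic branch $x$ puts all ground model elements of $\prod_mV_m\cong2^\omega$ into
$$\{y:x(m)\cdot y(m)=0\text{ for almost all }m\}.$$
Since every $x(m)$ is nonzero, this is an $F_\sigma$ null set, and so it is also meager. Hence every set of $\aleph_1$ reals in $L[G]$ is both meager and null.

(b) First suppose that $E$ is coded in $L$. Working in $L$, list all pairs consisting of a frame and a continuous map from it to $2^\omega$ as $(\Pi_\xi,f_\xi)$, $\xi<\omega_1$, in the $<_L$-order of their codes. At stage $\xi$ let $J_\xi=\bigcup_{\eta<\xi}K_\eta$. This set is $\sigma$-compact and $E$-independent. Let $(K_\xi,\bA_\xi,g_\xi)$ be the triple with $<_L$-least code that satisfies Theorem \ref{step} for $J_\xi$, $\Pi_\xi$ and $f_\xi$.

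Both conclusions of Theorem \ref{step} are $\PI^1_1$ in the codes. For (2), note that the existential quantifiers range over $\sigma$-compact sets, thanks to the bound $g$. So the recursion is absolute for transitive models of a sufficiently large finite fragment of ZFC${}+V=L$ containing the code of $E$. A real is the code of some $K_\xi$ iff a countable well-founded model of this kind says so. This is a $\SIGMA^1_2$ condition, and it defines the same set of codes in $L[G]$.

In $L[G]$, let $\I$ be the union of the reinterpreted compact sets $K_\xi$. Then $\I$ is $\SIGMA^1_2$. Each finite subset of $\I$ lies in some $J_\xi$, so $\I$ is $E$-independent by $\PI^1_1$ absoluteness.

Let $z\in2^\omega\cap L[G]$. By Lemma \ref{represent} and genericity, $z\in f_\xi[[\bA_\xi]]$ for some $\xi$. By absoluteness of conclusion (2), either $z\in K_\xi$ or $J_{\xi+1}\cup\{z\}$ is not $E$-independent. So $\I$ is maximal. Moreover, $z\notin\I$ iff $\I\cup\{z\}$ contains a member of $E$. This is a $\SIGMA^1_2$ condition, so $\I$ is $\DELTA^1_2$.

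For arbitrary $E$, take a lightface $\Sigma^1_1$ set $U\subseteq2^\omega\times(2^\omega)^{<\omega}$ that is universal for analytic sets. Apply the above to the hypergraph on $2^\omega\times2^\omega\cong2^\omega$ consisting of the sets $\{(c,z_1),\dots,(c,z_k)\}$ with $k\ge1$ and $(c,\bar z)\in U$. Choose $c$ so that $U_c$ is the set of tuples whose range is in $E$. The vertical section of $\I$ at $c$ is a maximal $E$-independent set of the required form.

(c) By (b) there is a $\SIGMA^1_2$ m.i.f. Apply Theorem \ref{reduction}.
\end{proof}

\section{Unions of closed and of Borel independent families}

Since $\non(\M)\le\ii$ by \cite[Theorem 3.6]{BHH}, every m.i.f.\ in our model has size $\aleph_2$. On the other hand, Theorem \ref{main}(b) gives one that is a union of $\aleph_1$ compact sets.

\begin{corollary}\label{icl}
It is consistent that $\iiB=\iicl=\aleph_1$ and $\non(\M)=\non(\N)=\ii=\aleph_2$.
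\end{corollary}

In the other direction, \cite{BFK} proves $\cov(\M)\le\iiB$. The next theorem strengthens this, because $\cov(\M)$ and $\mathfrak b$ are both at most $\min\{\dd,\rr\}$. The decomposition into filters in its proof appears in \cite{HLZ}. The bound $\cov(\N)$ is implicit there and in \cite{Schilhan}, and we include it for completeness. See \cite{SchilhanU} for related bounds on the Borel ultrafilter number.

\begin{theorem}\label{lower}
$\min\{\dd,\rr\}\le\iiB$ and $\cov(\N)\le\iiB$.
\end{theorem}

\begin{proof}
Let $\I=\bigcup_{\xi<\kappa}B_\xi$ be an independent family, with $\kappa$ infinite and each $B_\xi$ Borel. For finite $e\subseteq\kappa$ put $B_e=\bigcup_{\xi\in e}B_\xi$. For clopen $C\subseteq\mathcal P(\omega)$, let $\mathcal F_{e,C}$ be the filter generated by the cofinite sets, the members of $B_e\cap C$, and the complements of the members of $B_e\setminus C$.

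These $\kappa$ filters are analytic, and they are proper because $\I$ is independent. Disjoint finite sets can be separated by a clopen set, so each Boolean combination from $\I$ belongs to one of the filters. To show that $\I$ is not maximal, it therefore suffices to find $X$ such that neither $X$ nor $\omega\setminus X$ belongs to any of them.

Each of the filters is null by the zero--one law, as is its dual ideal. So such an $X$ exists if $\kappa<\cov(\N)$.

Suppose $\kappa<\min\{\dd,\rr\}$. Each of the filters $\mathcal F$ has the Baire property. By Talagrand's theorem \cite{Talagrand}, there is an interval partition $\mathcal P_{\mathcal F}$ such that every member of $\mathcal F$ meets almost all of its intervals. Merge its intervals in consecutive pairs. Since $\kappa<\dd$, there is an interval partition $\{I_k:k\in\omega\}$ such that, for each $\mathcal F$, infinitely many merged pairs contain no $I_k$ \cite[Theorem 2.10]{Blass}. Such a pair meets at most two of the $I_k$, so one of its two intervals lies inside a single $I_k$. Hence each set
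$$S_{\mathcal F}=\{k:I_k\text{ contains an interval of }\mathcal P_{\mathcal F}\}$$
is infinite. Since $\kappa<\rr$, some $Z\subseteq\omega$ splits every $S_{\mathcal F}$. Put $X=\bigcup_{k\in Z}I_k$. Both $X$ and $\omega\setminus X$ miss infinitely many intervals of each $\mathcal P_{\mathcal F}$, so neither belongs to any $\mathcal F$.
\end{proof}

\begin{corollary}
Among the ten cardinals of Cicho\'n's diagram, those provably at most $\iicl$ are exactly $\add(\N)$, $\cov(\N)$, $\add(\M)$, $\cov(\M)$, $\mathfrak b$ and $\dd$. The same holds for $\iiB$, with the possible exception of $\dd$.
\end{corollary}

\begin{proof}
The first five are at most $\cov(\N)$ or at most $\min\{\dd,\rr\}$, so Theorem \ref{lower} applies. The inequality $\dd\le\iicl$ is proved in \cite{Schilhan}. The remaining four equal $\aleph_2$ in the model of Corollary \ref{icl}.
\end{proof}

We close with two questions. The first is what remains of the questions of \cite{BFK} about $\dd$.

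\begin{question}\
\begin{enumerate}
\item Is $\iiB<\dd$ consistent? Is there a $\PI^1_1$ m.i.f.\ in the Miller model?
\item Can a $\PI^1_1$ m.i.f.\ exist while $\rr$ and $\non(\M)$ both exceed $\aleph_1$?
\end{enumerate}
\end{question}

A $\SIGMA^1_2$ set is a union of $\aleph_1$ Borel sets. So by Theorem \ref{lower}, a model with a $\PI^1_1$ m.i.f.\ and $\dd>\aleph_1$ must satisfy $\rr=\aleph_1$, and a model for (2) must satisfy $\dd=\cov(\N)=\aleph_1$.

\end{document}
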